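\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
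\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit classification of spherical subgroups]{Active roots and the explicit classification\\ of arbitrary spherical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avdeev classified the strongly solvable spherical subgroups of a reductive complex algebraic group by their active roots and related this classification to Luna's. We extend the classification to all spherical subgroups. For an arbitrary Levi part, the possible unipotent radicals correspond to finite systems of active roots subject to two axioms. We also recover the active roots from the spherical roots, and we settle Avdeev's conjecture on generalized active roots: it fails as stated, and it holds for a suitable choice, always available, of the auxiliary Levi subgroup involved.
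\end{abstract}

\maketitle

\section{Introduction}\label{sect_intro}

Let $G$ be a connected reductive algebraic group over $\CC$. A closed subgroup $H \subset G$ is called \textit{spherical} if a Borel subgroup of $G$ has a dense orbit in $G/H$. By the work of Luna~\cite{Lu}, Losev~\cite{Lo}, Bravi and Pezzini~\cite{BP}, and Cupit-Foutou~\cite{Cu}, such subgroups are classified by homogeneous spherical data. These data come from the geometry of $G/H$ and do not display the Lie algebra of~$H$. A classification that does display it is called \textit{explicit}.

Every subgroup $H$ is \textit{standardly embedded} in some parabolic subgroup $P = L \rightthreetimes P_u$. This means that $H = K \rightthreetimes N$ with $K \subset L$ reductive and $N \subset P_u$. Put $\fu = \mathfrak p_u$ and let $S$ be a generic stabilizer of $K$ in $\fl/\fk$. By a criterion of Brion and Panyushev, $H$ is spherical if and only if $K$ is spherical in $L$ and $\fu/\fn$ is a spherical $S$-module. The reductive spherical subgroups~\cite{Kr,Mi,Br}, the groups~$S$~\cite{KVS}, and the spherical modules~\cite{Kac,BR,Lea} are all known. What an explicit classification still requires is a description of the subalgebras~$\fn$.

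When $P$ is a Borel subgroup, so that $H$ is \textit{strongly solvable}, Avdeev~\cite{Av1} described these subalgebras by means of \textit{active roots}. In~\cite[\S\,5]{Av2} he showed how to pass between active roots and Luna's invariants. In~\cite[\S\,6.2]{Av2} he raised the problem of extending the explicit classification to all spherical subgroups and proposed, as a first step, a conjecture saying that $H$ is determined by its generalized active roots. Later he proved such a uniqueness statement under the assumption $(L,L) \subset K$ and used it to compute spherical roots~\cite{Av4}; for the case $K = L$ see also~\cite{Av5}.

In this paper we solve the problem with no assumption on $P$ or~$K$, obtaining both uniqueness and existence. Let $C$ be the connected center of~$L$. Decompose $\fu = \bigoplus_{\lambda \in \Phi^+} \fu_\lambda$, where $\fu_\lambda \ne 0$ is the $C$-weight space of weight $-\lambda$. Each $\fu_\lambda$ is a simple $L$-module. Fix a reductive spherical subgroup $K \subset L$, not necessarily connected.

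Consider a family of $K$-submodules $\fn_\lambda \subset \fu_\lambda$, $\lambda \in \Phi^+$, with every $\fu_\lambda/\fn_\lambda$ simple or zero. Call $\lambda$ \textit{active} if $\fn_\lambda \ne \fu_\lambda$, and let $\Psi$ be the set of active~$\lambda$. Divide $\Psi$ into \textit{classes} according to the isomorphism type of the $K$-module $\fu_\lambda/\fn_\lambda$. We write $[\lambda]$ for the class of $\lambda$ and $W_A$ for the simple module attached to a class~$A$. We say that $\gamma \in \Phi^+$ \textit{shifts} a class $A$ into a class $A'$ if $A + \gamma \subset A'$ and
\begin{equation}\label{eqn_shift}
[\fu_\gamma, \fn_\lambda] \subset \fn_{\lambda+\gamma} \ \text{ for all } \lambda \in A \setminus \{\gamma\}, \qquad
[\fn_\gamma, \fn_\gamma] \subset \fn_{2\gamma} \ \text{ if } \gamma \in A.
\end{equation}

\begin{definition}\label{def_ARS}
The family $(\fn_\lambda)$ is an \textit{active root system} (ARS) if it satisfies the following axioms:
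\begin{enumerate}[label=\textup{(A\arabic*)}]
\item the direct sum $W$ of the modules $W_A$ over all classes $A$ is a spherical $S$-module;
\item whenever an active root is written as a sum of two elements of~$\Phi^+$, one of the summands is active and the other one shifts its class.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm_main}
The map $H \mapsto (\fn \cap \fu_\lambda)_{\lambda \in \Phi^+}$ is a bijection from the set of $C$-conjugacy classes of spherical subgroups $H = K \rightthreetimes N$ with $N \subset P_u$ onto the set of active root systems.
\end{theorem}

An ARS is a discrete object: $W_{[\lambda]}$ occurs in $\fu_\lambda$ exactly once, so it determines~$\fn_\lambda$. The subalgebra $\fn$ is recovered from the ARS by a direct rule (\S\,\ref{subsec_existence}). The proof of Theorem~\ref{thm_main} uses neither Luna's classification nor the lists of reductive spherical subgroups and spherical modules.

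Our second result extends the formula of~\cite[\S\,5.5]{Av2} that expresses the active roots through the set $\Sigma_{G/H}$ of spherical roots. Let $\widehat\lambda$ denote the highest weight of~$\fu_\lambda^*$.

\begin{theorem}\label{thm_Luna}
Let $H = K \rightthreetimes N$ be spherical and suppose that $N_C(N) \subset K$. Then every class $A$ of active roots of $H$ is given by
$$
A = \{ \lambda \in \Phi^+ \mid \widehat\lambda \in \QQ^+\Sigma_{G/H} \text{ and } \Hom_K(\fu_\lambda, W_A) \ne 0 \}.
$$
\end{theorem}

The hypothesis can always be achieved by replacing $K$ with $K \cdot N_C(N)$, which changes neither $N$ nor the cone $\QQ^+\Sigma_{G/H}$. We do not treat the opposite problem of computing $\Sigma_{G/H}$ from an ARS.

Finally we come to the conjecture. Let $M \subset L$ be a Levi subgroup with $(M,M) \subset S \subset M$. The \textit{generalized active roots} of $H$ are those weights of the center of $M$ in $\fu$ whose weight space is not contained in~$\fn$. Denote their set by $\Psi_M(H)$. The conjecture of~\cite[\S\,6.2]{Av2} asserts that $(K, S, \Psi_M(H))$ determines a spherical subgroup $H$ up to conjugation by $N_L(K)$. The answer depends on the choice of~$M$. Call $M$ \textit{adapted} if its center contains a maximal torus of the centralizer of $S$ in $N_L(K)$.

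\begin{theorem}\label{thm_conj}
The following assertions hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the conjecture is false in general, even if $P$ is minimal among the parabolic subgroups containing~$H$;
\item adapted subgroups $M$ always exist, and the conjecture is true for each of them.
\end{enumerate}
\end{theorem}

The idea of translating one class of active roots into another, and of deducing uniqueness from the linear independence of the maximal active roots, is due to Avdeev~\cite{Av1,Av4}. In his setting each $\fn_\lambda$ equals $0$ or~$\fu_\lambda$. To remove this restriction we test all $K$-equivariant maps on a small $S$-submodule that generates~$\fu_\lambda$. Our existence proof avoids the lists of active roots used in~\cite{Av1}.

In \S\,\ref{sect_prelim} we prove the multiplicity estimates on which the argument rests. The axioms are verified in \S\,\ref{sect_structure}, and Theorem~\ref{thm_main} is proved in \S\,\ref{sect_class}, where we also settle conjugacy in~$G$. Theorems~\ref{thm_Luna} and~\ref{thm_conj} occupy \S\S\,\ref{sect_Luna} and~\ref{sect_conj}.

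\smallskip
\textbf{Notation and conventions.}
Gothic letters denote Lie algebras, $K^0$ is the identity component of~$K$, $(K,K)$ is its derived subgroup, and $\mathfrak X(K)$ is its character group. We fix opposite Borel subgroups $B, B^-$ of $G$ with $T = B \cap B^-$ and assume that $P \supset B^-$ and $L \supset T$. An $S$-module is \textit{spherical} if its symmetric algebra is multiplicity free as an $S^0$-module. Maps $E \otimes V \to V'$ are written as bilinear maps.

\section{Preliminaries}\label{sect_prelim}

\subsection{$C$-roots}\label{subsec_roots}

The nonzero weights of $C$ in $\fg$ are called \textit{$C$-roots}. They form the set $\Phi = \Phi^+ \cup (-\Phi^+)$. Let $\fg(\lambda)$ be the weight space of $\lambda \in \Phi$, so that $\fu_\lambda = \fg(-\lambda)$. An invariant inner product on $\mathfrak X(T) \otimes \QQ$ induces one on $\mathfrak X(C) \otimes \QQ$. The following facts are in~\cite{Ko}:
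\begin{enumerate}[label=\textup{(R\arabic*)}]
\item each $\fg(\lambda)$ is a simple $L$-module;
\item $[\fg(\lambda), \fg(\mu)] = \fg(\lambda+\mu)$ whenever $\lambda, \mu, \lambda+\mu \in \Phi$;
\item if $\lambda, \mu \in \Phi$ and $(\lambda,\mu) > 0$, then $\lambda - \mu \in \Phi \cup \{0\}$.
\end{enumerate}
Fix a linear function $\hgt$ that is positive on~$\Phi^+$. Call a subset of $\Phi^+$ \textit{sparse} if no two of its elements differ by a $C$-root. By (R3) the elements of a sparse set form pairwise non-acute angles, so they are linearly independent.

We also use a fact about ordinary roots, due to Dynkin~\cite{Dy}. If a set of roots $\beta$ lies in an open half-space and no two of them differ by a root, then it is a set of simple roots of the semisimple subalgebra generated by the~$\fg_{\pm\beta}$. Thus such a set has a Dynkin diagram of finite type.

\subsection{Multiplicity estimates}

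By the local structure theorem, there is a parabolic subgroup $Q \subset L$ with a Levi subgroup $M$ such that $K^0Q$ is open in~$L$, $K \cap Q = S$, and $(M,M) \subset S \subset M$; see \cite[Corollary~8.2]{Kn90}, \cite[Theorem~4.7]{Tim}, and the summary in~\cite[\S\,3]{Av3}. We fix such $Q$ and $M$ until \S\,\ref{sect_conj}. Every simple $M$-module is simple as an $S^0$-module.

\begin{proposition}[{\cite[Proposition~I.1]{Br}, \cite[Theorem~1.2]{Pa}}]\label{prop_criterion}
Let $\fn \subset \fu$ be a $K$-stable subalgebra. The group $K \rightthreetimes \exp\fn$ is spherical in $G$ if and only if $\fu/\fn$ is a spherical $S$-module.
\end{proposition}

For a simple $L$-module $E$, let $E^\circ$ be the subspace fixed by the unipotent radical of~$Q$. It is a simple $M$-module, and it lies in every nonzero $Q$-submodule of~$E$. The next lemma is well known.

\begin{lemma}\label{lemma_generation}
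A nonzero homomorphism of $K^0$-modules $E \to V$ is injective on~$E^\circ$.
\end{lemma}

\begin{proof}
Since $K^0Q$ is dense in~$L$, the set $K^0E^\circ = K^0QE^\circ$ spans~$E$. Hence the homomorphism is nonzero on the simple $S^0$-module~$E^\circ$.
\end{proof}

\begin{lemma}\label{lemma_mult}
Let $W = W_1 \oplus \ldots \oplus W_k$ be a sum of simple $K$-modules that is spherical as an $S$-module, and let $E$ be a simple $L$-module.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim\Hom_{K^0}(E,W) \le 1$. Thus the image of a nonzero homomorphism $E \to W$ is a simple $K^0$-module occurring in $E$ exactly once.
\item $\dim\Hom_K(E \otimes W_i, W_j) \le 1$ for $i \ne j$.
\item Let $q \colon E \to W_l$ and $a \colon E \otimes W_i \to W_j$ be nonzero $K$-homomorphisms. Then $l = i$, and the map $(x,y) \mapsto a(x,qy)$ is nonzero and skew-symmetric on $E^\circ \times E^\circ$. Moreover, $a(E^\circ, F) = 0$ for every simple $S^0$-submodule $F \subset W_i$ other than $qE^\circ$.
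\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lemma_generation} and note that $W$ is multiplicity free over~$S^0$.

(b) By the local structure theorem, the connected stabilizer of a generic point of $W_j$ in a Borel subgroup of $S^0$ is a Borel subgroup of a reductive subgroup~$S_1$. A module $V \oplus W_j$ is spherical for $S$ if and only if $V$ is spherical for~$S_1$, and the latter property is preserved by dualizing~$V$. Hence $W_i^* \oplus W_j$ is spherical. So $W_i^* \otimes W_j$ is multiplicity free over~$S^0$, and Lemma~\ref{lemma_generation} applies again.

(c) Extend $a$ by zero to $E \otimes W$. If $F \ne qE^\circ$ is a simple $S^0$-submodule of~$W$, then $E^\circ \otimes F$ embeds in $\Sym^2 W$. So does $\Sym^2 E^\circ$. As $\Hom_{S^0}(\Sym^2 W, W) = 0$, we get $a(E^\circ,F) = 0$ and the skew-symmetry. On the other hand, $a(E^\circ,W) \ne 0$ by Lemma~\ref{lemma_generation} applied to $E \to W^* \otimes W_j$. Hence $a(E^\circ, qE^\circ) \ne 0$, which forces $l = i$.
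\end{proof}

\subsection{Special roots}

We call $\gamma \in \Phi^+$ \textit{special} if $[\fu_\gamma^\circ, \fu_\gamma^\circ] \ne 0$. In this subsection, ordinary roots refer to a maximal torus and a Borel subgroup of~$M$, and $\Pi_M$ is the set of simple roots of~$M$. Note that $\fu$ is a multiplicity free $M$-module.

\begin{lemma}\label{lemma_B3}
Let $\gamma, \lambda \in \Phi^+$ be distinct with $\gamma - \lambda \notin \Phi$. Let $F \subset \fu_\gamma$ and $F' \subset \fu_\lambda$ be simple $M$-submodules with lowest weights $\beta, \beta'$. Suppose that $[F,F] \ne 0$ and $F \simeq F'$ as $S^0$-modules. Then there is $\alpha \in \Pi_M$ such that $\beta', \alpha, \beta$, in this order, form a diagram of type $\mathsf B_3$ with $\beta$ short, and
$$
F = \fg_\beta \oplus \fg_{\beta+\alpha}, \qquad F' = \fg_{\beta'} \oplus \fg_{\beta'+\alpha}.
$$
In particular, the weights of $F$ are short, those of $F'$ are long, and $\dim[F,F'] = 1$.
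\end{lemma}

\begin{proof}
By \S\,\ref{subsec_roots}, the set $\Pi_M \cup \{\beta,\beta'\}$ has a diagram of finite type. We have $\langle\alpha^\vee,\beta\rangle = \langle\alpha^\vee,\beta'\rangle$ for all $\alpha \in \Pi_M$, and these numbers are not all zero because $\dim F > 1$. Since the diagram has no cycles, $\beta$ and $\beta'$ are end nodes attached to one and the same node~$\alpha$. Let $D$ be their connected component.

As $[F,F] \ne 0$, some root supported in $D \setminus \{\beta'\}$ has coefficient $2$ at~$\beta$. So $D \setminus \{\beta'\}$ is not of type~$\mathsf A$. If $\alpha$ had a third neighbor, $D$ would be of type $\mathsf D_n$ and $D \setminus \{\beta'\}$ of type~$\mathsf A$. Therefore $D = \{\beta',\alpha,\beta\}$, and the edge between $\alpha$ and $\beta$ is multiple. The other edge is then simple, so $\langle\alpha^\vee,\beta\rangle = \langle\alpha^\vee,\beta'\rangle = -1$. Hence $\beta$ is short and $D$ is of type~$\mathsf B_3$. Finally, $[F,F'] = \fg_{\beta+\alpha+\beta'}$.
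\end{proof}

\begin{corollary}\label{crl_special}
Let $A \subset \Phi^+$ be a sparse set such that the modules $\fu_\lambda$, $\lambda \in A$, have a common simple quotient over~$K$. If $\gamma \in A$ is special, then $|A| \le 2$ and no other element of $A$ is special.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma_generation}, $F = \fu_\gamma^\circ$ embeds in the common quotient. So for each $\lambda \in A \setminus \{\gamma\}$ there is $F' \subset \fu_\lambda$ as in Lemma~\ref{lemma_B3}. Two such $\lambda$ would produce a connected diagram with both a branch node and a double edge, hence $|A| \le 2$. Since $\fu_\lambda$ has a long weight, its highest weight is long, and this is a weight of~$\fu_\lambda^\circ$. If $\lambda$ were special, all weights of $\fu_\lambda^\circ$ would be short by the same lemma with $\gamma$ and $\lambda$ interchanged.
\end{proof}

\section{Active roots of a spherical subgroup}\label{sect_structure}

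\begin{lemma}\label{lemma_a}
The kernel of a surjective $K$-homomorphism $p \colon \fu \to W$ is a subalgebra if and only if there is a $K$-homomorphism $a \colon \fu \otimes W \to W$ such that
\begin{equation}\label{eqn_a}
p[x,y] = a(x,py) - a(y,px) \quad \text{for all } x,y \in \fu.
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency is clear. For necessity, identify $W$ with a $K$-stable complement of $\Ker p$ and put $a(n+v,w) = p[n + \frac12 v, w]$ for $n \in \Ker p$ and $v,w \in W$.
\end{proof}

For the rest of this section let $H = K \rightthreetimes N$ be spherical. Let $p \colon \fu \to W = \fu/\fn$ be the projection, choose $a$ as in Lemma~\ref{lemma_a}, and put $\fn_\lambda = \fn \cap \fu_\lambda$. By Proposition~\ref{prop_criterion} and Lemma~\ref{lemma_mult}(a), each $p(\fu_\lambda)$ is zero or one of the simple summands of~$W$, which are pairwise non-isomorphic. Hence active roots and their classes are defined, $W = \bigoplus_A W_A$, and (A1) holds. We write $p_A$ and $a_A$ for the components of $p$ and $a$ in~$W_A$.

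\begin{lemma}\label{lemma_active_a}
If $\gamma$ is active and $a_{A'}(\fu_\gamma, W_A) \ne 0$, then $\gamma \in A$, $2\gamma \in A'$, and $\gamma$ is special.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma_mult}(c) gives $\gamma \in A$. Together with~\eqref{eqn_a} it also shows that $p_{A'}[x,y] = 2a_{A'}(x,py)$ for $x,y \in \fu_\gamma^\circ$, and that this is not identically zero.
\end{proof}

\begin{lemma}\label{lemma_sparse}
Every class $A$ is sparse.
\end{lemma}

\begin{proof}
Take $\nu \in A$ of maximal height. Then $2\nu \notin A$, so $a_A(\fu_\nu,W) = 0$ by Lemma~\ref{lemma_active_a}. For $x \in \fu$ and $y \in \fu_\nu$ we get $a_A(x,py) = p_A[x,y] = 0$, again by maximality. Thus $a_A(\fu,W_A) = 0$. For any $\lambda \in A$, Lemma~\ref{lemma_active_a} now gives $a_A(\fu_\lambda,W) = 0$. By~\eqref{eqn_a}, $p_A[\fu,\fu_\lambda] = 0$, and (R2) completes the proof.
\end{proof}

\begin{proposition}\label{prop_necessity}
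Suppose that $\gamma \in \Phi^+$ and $a_{A'}(\fu_\gamma,W_A) \ne 0$. Then
\begin{equation}\label{eqn_onesided}
p_{A'}[x,y] = a_{A'}(x,py) \quad \text{for } x \in \fu_\gamma,\ y \in \fu_\lambda,\ \lambda \in A \setminus \{\gamma\},
\end{equation}
and $\gamma$ shifts $A$ into~$A'$. Consequently, $(\fn_\lambda)$ is an ARS.
\end{proposition}

\begin{proof}
If \eqref{eqn_onesided} fails, then $a_{A'}(\fu_\lambda, p\fu_\gamma) \ne 0$ and in particular $\gamma$ is active. By Lemma~\ref{lemma_active_a}, both $\gamma$ and $\lambda$ are then special elements of~$A$. This contradicts Lemma~\ref{lemma_sparse} and Corollary~\ref{crl_special}.

For $\lambda \in A \setminus \{\gamma\}$, formula~\eqref{eqn_onesided} gives $\lambda+\gamma \in A'$ and $[\fu_\gamma,\fn_\lambda] \subset \fn_{\lambda+\gamma}$. If $\gamma \in A$, then $2\gamma \in A'$ by Lemma~\ref{lemma_active_a}, and $[\fn_\gamma,\fn_\gamma] \subset \fn_{2\gamma}$ since $\fn$ is a subalgebra. So $\gamma$ shifts $A$ into~$A'$.

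Now let $\lambda, \gamma \in \Phi^+$ and let $\lambda+\gamma$ belong to a class~$A'$. By (R2), $p_{A'}[\fu_\gamma,\fu_\lambda] \ne 0$. After interchanging $\lambda$ and $\gamma$ if necessary, \eqref{eqn_a} gives $a_{A'}(\fu_\gamma, p\fu_\lambda) \ne 0$. Hence $\lambda$ is active and $\gamma$ shifts~$[\lambda]$, which is~(A2).
\end{proof}

\section{The explicit classification}\label{sect_class}

In \S\S\,\ref{subsec_frames}--\ref{subsec_existence} we fix an arbitrary ARS and show that it comes from a spherical subgroup, unique up to conjugation by~$C$.

\subsection{Balanced frames}\label{subsec_frames}

A \textit{frame} is a $K$-homomorphism $p \colon \fu \to W$ that maps $\fu_\lambda$ onto $W_{[\lambda]}$ with kernel $\fn_\lambda$ for active $\lambda$ and vanishes on the other~$\fu_\lambda$. By Schur's lemma, all frames are obtained from one of them by multiplying its restriction to each $\fu_\lambda$, $\lambda \in \Psi$, by a scalar $c_\lambda \in \CC^\times$. In view of Proposition~\ref{prop_criterion} and \S\,\ref{sect_structure}, the spherical subgroups with the given ARS are the groups $K \rightthreetimes \exp(\Ker p)$, where $p$ is a frame whose kernel is a subalgebra.

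Let $p$ be a frame and let $\gamma$ shift $A$ into~$A'$. The maximal height in $A'$ exceeds that in~$A$. In particular $A' \ne A$, and we may argue by descending induction on classes. By~\eqref{eqn_shift}, for each $\lambda \in A$ there is $a_{\gamma,\lambda} \in \Hom_K(\fu_\gamma \otimes W_A, W_{A'})$ such that, for $x \in \fu_\gamma$ and $y \in \fu_\lambda$,
\begin{equation}\label{eqn_agl}
p[x,y] =
\begin{cases}
a_{\gamma,\lambda}(x,py) & \text{if } \lambda \ne \gamma;\\
a_{\gamma,\gamma}(x,py) - a_{\gamma,\gamma}(y,px) & \text{if } \lambda = \gamma.
\end{cases}
\end{equation}
(For $\lambda = \gamma$ use the formula from the proof of Lemma~\ref{lemma_a}.) These maps are nonzero by~(R2). By Lemma~\ref{lemma_mult}(b) they are uniquely determined and proportional to each other. Rescaling the frame multiplies $a_{\gamma,\lambda}$ by $c_{\lambda+\gamma}/c_\lambda$.

\begin{definition}
The frame $p$ is \textit{balanced at} $(A,\gamma)$ if $a_{\gamma,\lambda}$ does not depend on $\lambda \in A$. It is \textit{balanced} if this holds for every class $A$ and every $\gamma$ that shifts~$A$.
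\end{definition}

Call a class \textit{maximal} if no root shifts it, and let $\Psi^{\max}$ be the union of the maximal classes.

\begin{lemma}\label{lemma_comb}
The following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If an active root $\gamma$ shifts~$A$, then $\gamma \in A$ and $\gamma$ is special. In particular, the sum of active roots from two different classes is never active.
\item If $\lambda,\mu \in \Psi$ and $\mu-\lambda \in \Phi^+$, then some root shifts $[\lambda]$ into~$[\mu]$.
\item Every class is sparse, and so is $\Psi^{\max}$.
\item Two distinct active roots cannot each shift the class of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lemma_mult}(c), first to any $a_{\gamma,\lambda}$ to get $\gamma \in A$, and then to~$a_{\gamma,\gamma}$. The last claim follows from~(A2).

(b) Put $\gamma = \mu-\lambda$. By (A2), either $\gamma$ shifts $[\lambda]$ into~$[\mu]$, or $\gamma$ is active and $\lambda$ shifts $[\gamma]$ into~$[\mu]$. In the second case $[\gamma] = [\lambda]$ by~(a).

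Part (c) follows from~(b). In~(d), both roots would be special elements of one class, which Corollary~\ref{crl_special} forbids.
\end{proof}

\begin{proposition}\label{prop_balanced}
The kernel of a frame $p$ is a subalgebra if and only if $p$ is balanced.
\end{proposition}

\begin{proof}
Suppose that $\Ker p$ is a subalgebra, and take $a$ as in Lemma~\ref{lemma_a}. Let $\gamma$ shift $A$ into~$A'$, and let $b$ be the restriction of $a_{A'}$ to $\fu_\gamma \otimes W_A$. If $\gamma$ is not active, then \eqref{eqn_a} gives $a_{\gamma,\lambda} = b$ for all $\lambda \in A$. Otherwise $\gamma \in A$, and \eqref{eqn_a} gives $a_{\gamma,\gamma} = b$. Then $b \ne 0$, and \eqref{eqn_onesided} gives $a_{\gamma,\lambda} = b$ for the other $\lambda \in A$.

Conversely, let $p$ be balanced. Define $a$ on $\fu_\gamma \otimes W_A$ to be the common value of the $a_{\gamma,\lambda}$ if $\gamma$ shifts~$A$, and zero otherwise. We check \eqref{eqn_a} for $x \in \fu_\gamma$ and $y \in \fu_\lambda$. If $\lambda+\gamma \notin \Psi$, all three terms vanish. If $\lambda+\gamma \in \Psi$, then by (A2) and Lemma~\ref{lemma_comb}(d) the identity reduces to~\eqref{eqn_agl}.
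\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop_unique}
The kernels of any two balanced frames $p,p'$ are conjugate under~$C$.
\end{proposition}

\begin{proof}
Write $p' = c_\lambda p$ on~$\fu_\lambda$. The set $\Psi^{\max}$ is linearly independent. So after composing $p'$ with an element of $C$ we may assume that $c_\lambda = 1$ for all $\lambda \in \Psi^{\max}$. If $\gamma$ shifts~$A$, then $c_{\lambda+\gamma}/c_\lambda$ does not depend on $\lambda \in A$. By descending induction, $c_\lambda$ is constant on every class. Hence $\Ker p' = \Ker p$.
\end{proof}

\subsection{Existence}\label{subsec_existence}

We construct a frame $p$ by the following rule. On the $\fu_\lambda$ with $\lambda \in \Psi^{\max}$, choose it arbitrarily. For every other class~$A$, choose a root $\gamma_A$ of minimal height among those shifting~$A$. By descending induction, scale $p$ on the $\fu_\lambda$, $\lambda \in A$, so that it becomes balanced at $(A,\gamma_A)$. We shall see that all the remaining conditions then hold automatically.

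\begin{lemma}\label{lemma_two_shifts}
Let $A$ be a class with $|A| \ge 2$, and let $\gamma_1 \ne \gamma_2$ both shift~$A$, where $\hgt\gamma_1 \le \hgt\gamma_2$. Then $\eps = \gamma_2-\gamma_1$ lies in~$\Phi^+$, and neither $\eps$ nor $\gamma_2$ is active. If $\gamma_1 \in A$, then moreover $\lambda+\eps \notin \Phi$ for $\lambda \in A \setminus \{\gamma_1\}$.
\end{lemma}

\begin{proof}
Let $\gamma_i$ shift $A$ into~$A_i$. For distinct $\lambda,\lambda' \in A$, the two sides of the equality
$$
(\lambda+\gamma_1) + (\lambda'+\gamma_2) = (\lambda'+\gamma_1) + (\lambda+\gamma_2)
$$
have a positive inner product. As $A_1$ and $A_2$ are sparse, one of $(\lambda+\gamma_1,\lambda+\gamma_2)$ and $(\lambda'+\gamma_1,\lambda'+\gamma_2)$ is positive. Hence $\eps \in \Phi^+$ by~(R3).

Since $A_2$ is linearly independent and $|A| \ge 2$, the only vector that translates $A$ into $A_2$ is~$\gamma_2$. This has the following consequence:
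\begin{equation}\label{eqn_star}
\text{if } \lambda \in A \text{ and } \lambda+\eps \in \Phi^+ \setminus \Psi, \text{ then } \lambda = \gamma_1.
\end{equation}
Indeed, apply (A2) to $\lambda+\gamma_2 = (\lambda+\eps)+\gamma_1$. We find that $\gamma_1$ is active, hence lies in~$A$, and that $\lambda+\eps$ shifts $A$ into~$A_2$. Thus $\lambda+\eps = \gamma_2$.

Assume that $\eps$ is active. By Lemma~\ref{lemma_comb}(b) some root shifts $A_1$ into~$A_2$, and by the uniqueness of the translation this root is~$\eps$. So $\eps$ is a special element of~$A_1$, and $|A_1| \le 2$ by Corollary~\ref{crl_special}. Hence $A = \{\lambda,\lambda'\}$ with $\eps = \lambda'+\gamma_1$.

We claim that $\lambda+\eps \in \Phi$. Otherwise $\fg(\lambda)$ would commute with both $\fg(\eps)$ and $\fg(-\lambda')$, hence with their bracket $\fg(\gamma_1)$, although $\lambda+\gamma_1 \in \Phi$. The root $\lambda+\eps$ is not active by Lemma~\ref{lemma_comb}(a), so \eqref{eqn_star} gives $\lambda = \gamma_1$. In particular, $\gamma_1$ is special.

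Put $F = \fu_{\gamma_1}^\circ$. The centralizer of $\fu_{\lambda'}$ in $\fu_{\gamma_1}$ is a proper $L$-submodule, hence zero. Thus $[F,\fu_{\lambda'}]$ is a nonzero $Q$-submodule of~$\fu_\eps$, and so it contains~$\fu_\eps^\circ$. It follows that $\fu_\eps^\circ \subset [F,F']$ for some simple $M$-submodule $F' \subset \fu_{\lambda'}$. By Lemma~\ref{lemma_generation},
$$
a_{\gamma_1,\lambda'}(F,pF') = p[F,F'] \ne 0,
$$
and Lemma~\ref{lemma_mult}(c) gives $F' \simeq F$ over~$S^0$. By Lemma~\ref{lemma_B3}, $\dim\fu_\eps^\circ = 1$. This is impossible since $\eps$ is special. Therefore $\eps$ is not active.

If $\gamma_2 = \gamma_1+\eps$ were active, then so would be $\gamma_1$ by~(A2). Both would lie in the sparse set~$A$, a contradiction.

Finally, let $\gamma_1 \in A$ and $\lambda \in A \setminus \{\gamma_1\}$. If $\lambda+\eps \in \Phi$, then this root is active by~\eqref{eqn_star}. Then $\eps$ shifts $A$ by~(A2), so that $\gamma_1+\eps = \gamma_2$ is active, which we have excluded.
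\end{proof}

\begin{proposition}\label{prop_exist}
The frame $p$ constructed above is balanced.
\end{proposition}

\begin{proof}
Observe first that, for a non-active $\gamma \in \Phi^+$, the space $\fu_\gamma$ normalizes $\Ker p$ if and only if $p$ is balanced at $(A,\gamma)$ for all classes $A$ shifted by~$\gamma$. Indeed, by (A2) we have $p[\fu_\gamma,\fu_\lambda] = 0$ unless $\lambda$ lies in such a class, and then \eqref{eqn_agl} applies.

We prove that $p$ is balanced at $(A,\gamma_2)$ by induction on $\hgt\gamma_2$, for all $A$ at once. Put $\gamma_1 = \gamma_A$. We may assume that $|A| \ge 2$ and $\gamma_2 \ne \gamma_1$, so Lemma~\ref{lemma_two_shifts} applies. By induction, $\fu_\eps$ normalizes $\Ker p$. If $\gamma_1$ is not active, then $\fu_{\gamma_1}$ normalizes $\Ker p$ as well. Hence so does $\fu_{\gamma_2} = [\fu_\eps,\fu_{\gamma_1}]$, and we are done.

Now let $\gamma_1$ be active. Then $A = \{\gamma_1,\lambda\}$ by Lemma~\ref{lemma_comb}(a) and Corollary~\ref{crl_special}. Put $a = a_{\gamma_1,\lambda} = a_{\gamma_1,\gamma_1}$ and $b = a_{\gamma_2,\lambda}$, and write $a_{\gamma_2,\gamma_1} = rb$ with $r \in \CC^\times$. We must show that $r = 1$. Every $z \in \fu_\eps$ acts on $W$ by $z \cdot py = p[z,y]$. Since $[\fu_\eps,\fu_\lambda] = 0$, we have $[[z,x],y] = [z,[x,y]]$ for $x \in \fu_{\gamma_1}$ and $y \in \fu_\lambda$. Therefore
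$$
b([z,x],w) = z \cdot a(x,w) \quad \text{for all } w \in W_A.
$$
For $x,y \in \fu_{\gamma_1}$, the Jacobi identity now gives
$$
p[z,[x,y]] = p[[z,x],y] - p[[z,y],x] = r\, z \cdot \bigl(a(x,py) - a(y,px)\bigr) = r\, p[z,[x,y]].
$$
The elements $[z,[x,y]]$ span $\fu_{\gamma_1+\gamma_2}$, and $\gamma_1+\gamma_2$ is active. Hence $r = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_main}}]
The map is well defined by Proposition~\ref{prop_necessity}. In view of Proposition~\ref{prop_balanced}, it is injective by Proposition~\ref{prop_unique} and surjective by Proposition~\ref{prop_exist}.
\end{proof}

As in the strongly solvable case, uniqueness can be stated in terms of ordinary roots.

\begin{corollary}
Suppose that $T$ contains a maximal torus $T_K$ of~$K$. Then a spherical subgroup $K \rightthreetimes N$ is determined, up to conjugation by~$C$, by $K$ and the set of roots $\alpha$ such that $\fg_\alpha \subset \fu$ and $\fg_\alpha \not\subset \fn$.
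\end{corollary}

\begin{proof}
This set determines the set of $T_K$-weights of each $\fu_\lambda/\fn_\lambda$. By Lemma~\ref{lemma_mult}(a), a nonzero quotient is a simple $K^0$-module occurring once in~$\fu_\lambda$. So its highest weight determines~$\fn_\lambda$.
\end{proof}

\begin{example}
Let $G = \Spin_7$, with $\alpha_3$ the short simple root, and let $\alpha_2$ be the only simple root of~$L$. Let $\delta,\gamma$ be the restrictions of $\alpha_1,\alpha_3$ to~$C$, and put $K = (L,L) \cdot \Ker(\delta-\gamma)$. There is an ARS with classes $\{\gamma\}$ and $\{2\gamma,\delta+\gamma\}$, and another one with classes $\{\gamma,\delta\}$ and $\{2\gamma,\delta+\gamma\}$. In both of them the special root $\gamma$ shifts the first class into the second, and $W = \CC^2 \oplus \CC$. Thus the $K$-module $W$ does not determine the ARS.
\end{example}

\subsection{Conjugacy in $G$}

If a parabolic subgroup is minimal among those containing~$H$, then $H$ is standardly embedded in it for a suitable Levi subgroup; see~\cite[\S\,30.3]{Hum}. It therefore suffices to compare such parabolic subgroups. Following~\cite{Av1}, call an active root $\lambda$ \textit{regular} if $\fn$ projects to zero in~$\fu_\lambda$, that is, if $\fn_\lambda = 0$ and $[\lambda] = \{\lambda\}$.

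\begin{proposition}
Let $H = K \rightthreetimes N$ be spherical and let $P$ be minimal among the parabolic subgroups containing~$H$. Then the parabolic subgroups $P'$ with this minimality property are exactly those that have $L$ as a Levi subgroup and satisfy $\fu_\lambda \subset \mathfrak p'$ for all $\lambda \in \Phi^+$ other than the regular active roots. Every Levi subgroup of $P'$ containing $K$ is conjugate to $L$ by an element of $N$ centralizing~$K$.
\end{proposition}

\begin{proof}
Minimality means that $K$ lies in no proper parabolic subgroup of~$L$. So every $P'$ of the indicated form contains $H$ and is minimal. Minimality also gives $\fl^K = \mathfrak c$, and $W^K = 0$ gives $\fu^K = \fn^K$. Hence $\mathfrak p^K = \mathfrak c \oplus \fn^K$ is a Borel subalgebra of the reductive algebra~$\fg^K$.

Let $P'$ be any minimal parabolic subgroup containing~$H$, and let $L' \supset K$ be a Levi subgroup of it, with connected center~$C'$. Then $\mathfrak c' \oplus \fn^K$ is a Borel subalgebra of $\fg^K$ with the same nilradical, so it equals~$\mathfrak p^K$. Thus $C'$ is conjugate to $C$ under $\exp\fn^K$. The same holds for their centralizers $L'$ and~$L$. The remaining condition says that $\fn \subset \mathfrak p'$.
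\end{proof}

Passing from $P$ to $P'$ replaces some regular active roots $\lambda$ by $-\lambda$, with $\fn_{-\lambda} = 0$, and keeps the other submodules of the ARS. This generalizes the elementary transformations of~\cite{Av1}. By the proposition and Theorem~\ref{thm_main}, two spherical subgroups, each embedded in a minimal way, are conjugate in $G$ if and only if their data $(P,L,K,(\fn_\lambda))$ become conjugate after one such change.

\section{Relationship with Luna's general classification}\label{sect_Luna}

For an element $\chi$ of the weight lattice $\Lambda_{G/H}$, let $f_\chi \in \CC(G/H)$ be a nonzero $B$-semi-invariant function of weight~$\chi$. We use the following standard facts; see~\cite{BriP,Kn91}.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item $\chi \in \QQ^+\Sigma_{G/H}$ if and only if $v(f_\chi) \le 0$ for all $G$-invariant valuations $v$ of $\CC(G/H)$.
\item A nonzero $G$-invariant valuation $v$ is a multiple of the order along a $G$-stable divisor in an embedding of $G/H$. Hence $v(xf) \ge v(f)$ for all $x \in \fg$.
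\item If $H \subset H'$, then every $G$-invariant valuation of $\CC(G/H')$ extends to one of $\CC(G/H)$.
\item If $\chi \in \QQ\Sigma_{G/H}$, then $f_\chi$ is invariant under $N_G(H)^0$ acting on the right.
\end{enumerate}
The first half of the proof below is close in spirit to Pezzini's description of the valuation cone through the action of $P$ on regular functions~\cite{Pe}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm_Luna}}]
Let $P^+$ be the parabolic subgroup opposite to~$P$, and put $Y = P/H$ with base point~$o$. Then $P_u^+ \times Y$ is an open subset of $G/H$, and we extend functions from $Y$ to it by $P_u^+$-invariance. By complete reducibility there is a $K$-equivariant morphism $\varphi \colon P_u/N \to W$ that sends $o$ to $0$ and whose differential at $o$ is the identity. Suppose that $\Hom_K(\fu_\lambda,W_A) \ne 0$, and let $\iota \colon W \to W_A \to \fu_\lambda$ be a nonzero $K$-homomorphism. The formula
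$$
F_\lambda(luo) = l \cdot \iota\varphi(uo) \qquad (l \in L,\ u \in P_u)
$$
defines a nonzero $L$-equivariant morphism $Y \to \fu_\lambda$. Its coordinates $f_k$ in a basis $(x_k)$ span a simple $L$-module with highest weight vector $f_{\widehat\lambda}$. In particular, $\widehat\lambda \in \Lambda_{G/H}$.

First let $\lambda \in A$. The function $h = \sum_k x_kf_k$ is regular on $P_u^+ \times Y$ and $L$-invariant. Since $L$ has a dense orbit in~$Y$, the restriction $h|_Y$ is the constant $h(o) = -\operatorname{tr}(\iota p|_{\fu_\lambda})$. It is nonzero because $W_A$ occurs only once in~$\fu_\lambda$. For a $G$-invariant valuation~$v$, put
$$
J = \{ f \in \CC[P_u^+] \otimes \CC[Y] \mid v(f) \ge v(f_{\widehat\lambda}) \}.
$$
Then $h \in J$ by~(V2). As $v$ is trivial on $\CC(G/P)$, the space $J$ is a $\CC[P_u^+]$-submodule. It is also stable under translations by~$P_u^+$, so $J = \CC[P_u^+] \otimes J_0$ for a subspace $J_0 \subset \CC[Y]$. Thus $h|_Y \in J_0$, which means that $v(f_{\widehat\lambda}) \le 0$. By (V1), $\widehat\lambda \in \QQ^+\Sigma_{G/H}$.

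Conversely, let $\widehat\lambda \in \QQ^+\Sigma_{G/H}$. Keep $A$ and all classes from which $A$ is reached by a chain of shifts, and discard the other components of~$p$. We obtain a balanced frame of a smaller ARS, hence a spherical subgroup $H' = K \rightthreetimes N'$ containing~$H$. The construction above applies to~$H'$, so $\widehat\lambda \in \Lambda_{G/H'}$. By (V1) and (V3), $\widehat\lambda \in \QQ^+\Sigma_{G/H'}$.

Fix $\mu_0 \in A$. Let $C_A$ be the largest subtorus of $C$ on which all elements of $A$ agree. Each class of $H'$ has a translate inside~$A$, so $C_A$ normalizes~$H'$. Choosing $\varphi$ for $H'$ to be $KC_A$-equivariant, we find that right translation by $z \in C_A$ multiplies $F_\lambda$ by $\mu_0(z)/\lambda(z)$. By (V4), $\lambda$ and $\mu_0$ agree on~$C_A$. In other words,
$$
\lambda = \sum_{\mu \in A} t_\mu\mu \quad \text{with } t_\mu \in \QQ \text{ and } \sum_{\mu \in A} t_\mu = 1.
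$$

Let $\mathcal L \subset \mathfrak X(C)$ be the lattice generated by the differences of active roots of $H$ lying in the same class. The common kernel of its elements normalizes~$N$, so it lies in~$K$. Since $\fu_\lambda$ and $\fu_{\mu_0}$ have a common $K$-quotient, we get $\lambda-\mu_0 \in \mathcal L$. Every class has a translate inside $\Psi^{\max}$, hence $\mathcal L \subset \ZZ\Psi^{\max}$. Choose $\eta$ with $A+\eta \subset \Psi^{\max}$. Then $\sum t_\mu(\mu+\eta) = (\lambda-\mu_0) + (\mu_0+\eta)$ lies in $\ZZ\Psi^{\max}$, and by linear independence all $t_\mu$ are integers.

It remains to show that the coefficients of any $C$-root $\nu = \sum s_\mu\mu$ in $\ZZ A$ all have the same sign, for then $\lambda \in A$. Let $\mathfrak a^\pm$ be the subalgebra generated by the $\fg(\pm\mu)$, $\mu \in A$. Since $A$ is sparse, $\mathfrak a = \mathfrak a^- + \fl + \mathfrak a^+$ is a subalgebra. There is $\mu$ with $s_\mu(\nu,\mu) > 0$, and then $\nu - \operatorname{sgn}(s_\mu)\mu \in \Phi \cup \{0\}$. By (R2) and induction on $\sum|s_\mu|$ we obtain $\fg(\nu) \subset \mathfrak a$, which proves the claim.
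\end{proof}

\section{The conjecture on generalized active roots}\label{sect_conj}

In this section $M$ denotes any Levi subgroup of $L$ with $(M,M) \subset S \subset M$, and $C_M$ is its center.

\subsection{Counterexamples}

The two examples below prove Theorem~\ref{thm_conj}(a). In both of them $M$ can be taken to be the centralizer of a generic element of $\fk^\perp \subset \fl$, which is the Levi subgroup constructed in~\cite{Kn90}.

\begin{example}
Let $G = \GL_4$, $L = \GL_1 \times \GL_2 \times \GL_1$, and $K = T$, so that $S = C$. In terms of matrix units, put
$$
\fn_1 = \langle E_{31}, E_{42}, E_{41} \rangle, \qquad \fn_2 = \langle E_{31}, E_{43}, E_{41} \rangle.
$$
Both groups $H_i = T \rightthreetimes \exp\fn_i$ are spherical by Proposition~\ref{prop_criterion}. Let $M$ be the centralizer of $E_{23}+E_{32}$ in~$L$. Its weight vectors in $\fu$ are $E_{21} \pm E_{31}$, $E_{42} \pm E_{43}$, and~$E_{41}$. Hence $\Psi_M(H_1) = \Psi_M(H_2)$. But $\fn_1$ is abelian and $\fn_2$ is not.
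\end{example}

\begin{example}
Let $G = \Sp_6 \times \SL_2$ and let $P$ be the stabilizer of a line in~$\CC^6$. Then $L = \CC^\times \times \Sp(E) \times \SL_2$ with $E = \CC^4$, and $\fu = E \oplus \CC$ is a Heisenberg algebra. Write $E = E_1 \oplus E_2$ as an orthogonal sum of two symplectic planes and put
$$
K = \{ (t,(g_1,g_2),g_1) \mid t \in \CC^\times,\ g_1,g_2 \in \SL_2 \}.
$$
This is a spherical subgroup of $L$ (see \cite[Table~1, no.~5]{Av0}) that lies in no proper parabolic subgroup. From $\fl/\fk \simeq (E_1 \otimes E_2) \oplus \Sym^2 E_1$ we see that $S$ is the torus given by $g_1 = g_2 = \operatorname{diag}(s,s^{-1})$. It acts on each $E_i$ with two linearly independent weights. So the subalgebras $\fn_i = E_i \oplus \CC$ define spherical subgroups $H_1,H_2$, and $P$ is minimal for both.

Let $e_i^\pm \in E_i$ be the weight vectors of~$S$. A generic $S$-fixed element of $\fk^\perp$ acts on each of the planes $\langle e_1^+,e_2^+ \rangle$ and $\langle e_1^-,e_2^- \rangle$ by a matrix with nonzero off-diagonal entries. Its centralizer $M$ is therefore a maximal torus with no weight vector in $E_1 \cup E_2$. Thus $\Psi_M(H_1)$ and $\Psi_M(H_2)$ both consist of the four weights of~$E$. However, the semisimple part $\Sp(E_2)$ of a Levi subgroup of $H_i \cap \Sp_6$ acts trivially on $\fn_1$ and non-trivially on~$\fn_2$. So $H_1$ and $H_2$ are not even conjugate in~$G$.
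\end{example}

\subsection{Adapted Levi subgroups}

The centralizer of $C_M^0$ in $Z_L(S)$ is $M \cap Z_L(S) = C_M$. So $C_M^0$ is a maximal torus of $Z_L(S)$. Conjugating $M$ by $Z_L(S)$ preserves the condition $(M,M) \subset S \subset M$ and allows $C_M$ to contain any prescribed torus of $Z_L(S)$. Hence adapted subgroups exist.

By \cite[\S\,5.2]{BriP} the group $N_L(K^0)/K^0$ is diagonalizable, so $N_L(K) = N_L(K^0)$. Put $\widetilde K = N_L(K)^0 = K^0Z_L(K^0)^0$. Its Lie algebra is reductive and self-normalizing, and $[\widetilde\fk,\widetilde\fk] \subset \fk$. Write
$$
\fl = \mathfrak c \oplus \bigoplus_j \fl_j, \qquad \widetilde\fk = \mathfrak c \oplus \bigoplus_j \fk_j
$$
with indecomposable pairs $(\fl_j,\fk_j)$. We need two facts from the classification of reductive spherical subgroups.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item If $\fl_j$ is not simple and $\fl_0 \subset \fl_j$ is a simple ideal that is not simply laced, then either $\fk_j \cap \fl_0 = 0$, or $\fl_0 = \fsp_{2n}$ and $\fk_j \cap \fl_0$ is a standard $\fsp_{2k}$ with $k < n$ (\cite{Mi,Br}; see \cite[Table~1]{Av0}).
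\item If $\fl_j = \fso_{2n+1}$, $n \ge 2$, then a proper $\fk_j$ is $\fso_k \oplus \fso_{2n+1-k}$, $\mathfrak{gl}_n$, $\mathsf G_2$ ($n=3$), or $\mathfrak{spin}_7$ ($n=4$). If $\fl_j = \fsp_{2n}$, then a proper $\fk_j$ is $\fsp_{2k} \oplus \fsp_{2n-2k}$, $\mathfrak{gl}_n$, or $\CC \oplus \fsp_{2n-2}$ (see~\cite{Kr}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_conj}(b)}]
Let $M$ be adapted, and let $T_1 \subset C_M$ be a maximal torus of the centralizer of $S$ in~$\widetilde K$. Let $H = K \rightthreetimes N$ and $H' = K \rightthreetimes N'$ be spherical with $\Psi_M(H) = \Psi_M(H')$. They have the same active $C$-roots. For such a root~$\lambda$, let $V$ and $V'$ be the $K$-stable complements of $\fn_\lambda$ and $\fn'_\lambda$ in~$\fu_\lambda$. By Lemma~\ref{lemma_mult}(a) they are simple $K^0$-isotypic components of~$\fu_\lambda$, so they are $\widetilde K$-stable. By Theorem~\ref{thm_main}, it suffices to conjugate $H'$ by an element of $N_L(K)$ so that $V = V'$ for all $\lambda$ simultaneously.

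\textit{Step 1. The modules $V$ and $V'$ are isomorphic over the normalizer of $\fs$ in~$\widetilde\fk$.}
Each $C_M$-weight space in $\fu_\lambda$ is a simple $S^0T_1$-module. The module $V \simeq \fu_\lambda/\fn_\lambda$ is multiplicity free over~$S^0$, and it is the sum of the images of those weight spaces whose weights lie in $\Psi_M(H)$. Hence $V \simeq V'$ over $S^0T_1$.

The normalizer in question is $\fs+\fr$, where $\fr$ is the centralizer of $\fs$ in~$\widetilde\fk$. The algebra $\fr$ acts on each simple $S^0$-submodule of $V$ or $V'$ by a character. Since $S = S^0(S \cap C_M)$, such a submodule is $S$-stable, so the character is $S$-invariant. It is therefore determined by its restriction to~$\fr^S$, and hence by its restriction to the Cartan subalgebra $\mathfrak t_1$ of~$\fr^S$. This proves Step~1.

Write $\fu_\lambda = \bigotimes_j E_j$ with simple $\fl_j$-modules~$E_j$. Then $V = \bigotimes_j V_j$ and $V' = \bigotimes_j V'_j$, where $V_j,V'_j \subset E_j$ are simple $\fk_j$-submodules of multiplicity one.

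\textit{Step 2. If $\fl_j$ is simply laced or not simple, then $V_j = V'_j$.}
Take roots with respect to a Cartan subalgebra of $\fm$ containing a Cartan subalgebra $\mathfrak t_S$ of~$\fs$. Let $\beta$ be a root of a simple ideal $\fl_0 \subset \fl_j$ that vanishes on~$\mathfrak t_S$. Then $\beta$ is orthogonal to all roots of~$M$. We claim that $\fg_\beta$ commutes with $[\fm,\fm]$. This is clear if $\fl_0$ is simply laced or $\fk_j \cap \fl_0 = 0$. In the remaining case of (K1), the $\fsp_{2k}$-module $\fl/\fk$ is the sum of a trivial module and an even number of standard ones. So $\fs \cap \fl_0$ is a standard symplectic subalgebra of $\fl_0 = \fsp_{2n}$, possibly zero, and it equals $[\fm,\fm] \cap \fl_0$. A root orthogonal to its roots belongs to the complementary symplectic subalgebra, which proves the claim.

Thus the centralizer of $\mathfrak t_S$ in $\fl_j$ normalizes $\fs = \mathfrak t_S + [\fm,\fm]$. Extend $\mathfrak t_S$ to a Cartan subalgebra of~$\widetilde\fk$. Its intersection with $\fk_j$ is a Cartan subalgebra of $\fk_j$ that normalizes~$\fs$. By Step~1, $V \simeq V'$ over~$\fk_j$, whence $V_j = V'_j$.

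\textit{Step 3. The exceptional cases.}
Suppose that $V_j \ne V'_j$. The module $\fu_\lambda$ lies in a simple ideal $\fg_0$ of~$\fg$, whose Dynkin diagram has at most one multiple edge. By Step~2, $\fl_j$ is of type $\mathsf B_n$ or $\mathsf C_n$ with $n \ge 2$, and $V_i = V'_i$ for all $i \ne j$. By Step~1, $V_j$ and $V'_j$ have equal dimensions, and the center of $\fk_j$ acts on them by the same character.

If $\fg_0$ is classical, then $E_j$ is the standard module. If $\fg_0$ is of type~$\mathsf F_4$, then $E_j$ is $\CC^4$ or $\CC^5$ for $\fl_j = \fsp_4$, it is $\CC^7$ or $\CC^8$ for $\fl_j = \fso_7$, and it is $\wedge^3_0\CC^6$ for $\fl_j = \fsp_6$. We decompose these modules under the subalgebras in~(K2).

In a standard module, the summands differ in dimension or in central character, except in case (i) below. Under $\mathfrak{gl}_3$ and $\fso_2 \oplus \fso_5$, the summands of $\CC^8$ have distinct central characters; under $\mathsf G_2$ their dimensions are $7$ and~$1$. Under $\mathfrak{gl}_3$ and $\CC \oplus \fsp_4$, the summands of $\wedge^3_0\CC^6$ have distinct central characters; under $\fsp_2 \oplus \fsp_4$ their dimensions are $10$ and~$4$. Two cases remain:
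\begin{enumerate}[label=\textup{(\roman*)}]
\item $\fl_j = \fsp_{4m}$, $\fk_j = \fsp_{2m} \oplus \fsp_{2m}$, and $E_j = \CC^{4m}$;
\item $\fl_j = \fso_7$, $\fk_j = \fso_6$ or $\fso_4 \oplus \fso_3$, and $E_j = \CC^8$.
\end{enumerate}
In both cases $E_j = E^+ \oplus E^-$, and the two halves are interchanged by an element $n_j$ that lies in the corresponding simple factor of $L$ and normalizes~$\fk_j$. Since $\fk_j$ is semisimple, it is a direct summand of~$\fk$, and so $n_j \in N_L(K)$. The other non-trivial simple $\fl_j$-modules that can occur in $\fu$ are $\CC^5$ and~$\CC^7$. Their $\fk_j$-summands have distinct dimensions and are preserved by~$n_j$.

\textit{Step 4. In cases \textup{(i)} and \textup{(ii)}, the half $V_j$ is the same for all active roots of $H$ with the indicated module~$E_j$.}
In case (ii) there is only one such element of~$\Phi^+$. In case (i), $\fg_0$ is of type~$\mathsf C$, or $\fg_0$ is of type $\mathsf F_4$ and $m = 1$. In either type any two such roots have the form $\lambda$ and $\mu = \lambda+\gamma$ with $\gamma \in \Phi^+$. Suppose that both are active. The element $-1 \in \Sp_{2m} \times \Sp_{2m}$ acts as $-1$ on $\fu_\lambda$ and trivially on~$\fu_\gamma$, so $\gamma \notin [\lambda]$. By (A2) and Lemma~\ref{lemma_comb}(a), $\gamma$ shifts~$[\lambda]$, and hence $[\fu_\gamma,\fn_\lambda] \subset \fn_\mu$.

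Say $V_j = E^+$ for~$\lambda$. In type $\mathsf C$ we have $\fu_\lambda = E_j \otimes X$, $\fu_\mu = E_j \otimes X'$, and $\fu_\gamma = \Hom(X,X')$. From $E^- \otimes X \subset \fn_\lambda$ we get $E^- \otimes X' \subset \fn_\mu$, so $V_j = E^+$ for $\mu$ too. In type $\mathsf F_4$ we have $\fu_\lambda \simeq \fu_\mu \simeq \CC^4$, and $\fu_\gamma$ acts as the space of traceless self-adjoint operators. Then $[\fu_\gamma,E^-] = \fu_\mu$, which is impossible since $\mu$ is active. This proves Step~4.

Step~4 applies to $H'$ as well. Conjugate $H'$ by the product of the $n_j$ over those $j$ for which $H$ and $H'$ use opposite halves. After this, $V = V'$ for every active~$\lambda$, as required.
\end{proof}

\end{document}
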